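\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A Sharp Avoidance Principle for Free Boundary Brakke Flows in Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

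\begin{abstract}
The avoidance principle for free boundary Brakke flows is due to Bao for smooth convex domains, and to Bao--Haslhofer for smooth domains. We determine, up to a constant factor, which modulus of continuity $\omega$ of the normal of the barrier it requires. We show that (i) Brakke flows avoid classical flows whenever $\omega(r)=o(1/|\log r|)$, and (ii) for flows of dimension at least two this can fail when $\omega(r)=O(1/|\log r|)$. In Lipschitz domains with an exterior ball condition, which may have edges and corners, we also (iii) bound from below the distance between two possibly singular and noncompact flows, and (iv) construct, when the domain is bounded, Brakke flows matching the outer and inner flows.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $\Omega\subset\RR^{n+1}$ is a domain with nonempty boundary $S$, called the barrier, and $\nu_S$ is the outer unit normal. When $S$ is $C^1$, a \emph{classical flow} is a family $\{N_t\}_{t\in[0,t_1]}$ of compact embedded $C^1$ hypersurfaces in $\bar\Omega$, continuous in $t$ for the $C^1$ topology, which is a smooth mean curvature flow in $\Omega\times(0,t_1]$ and satisfies
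$$\partial N_t=N_t\cap S,\qquad \nu_{N_t}\perp\nu_S\ \text{ on }\partial N_t.$$
For smooth barriers, the classical theory goes back to Stahl \cite{Sta}. Flows through singularities can be described by the level set solutions of Giga--Sato \cite{GS}, or by the free boundary Brakke flows of Mizuno--Tonegawa \cite{MT} and Edelen \cite{Ede}.

The link between the two weak notions is the avoidance principle: a Brakke flow that is initially disjoint from a classical flow never meets it. Without boundary, this is a theorem of Ilmanen \cite{Ilm}. Bao \cite[Thm 1.5, Thm 1.8]{Bao} proved it in smooth convex domains, and used it to find Brakke flows supported on the outer and inner flows. Bao--Haslhofer \cite{BH} then removed convexity from both results. They work with a twisted Fermi distance from the smooth comparison flow, built from the flow of a vector field tangent to $S$.

That construction differentiates $\nu_S$ several times. Even for two classical flows, the usual proof linearizes the boundary condition, which calls for a Lipschitz normal, and then applies the Hopf lemma. The statement of the avoidance principle, however, makes sense for every $C^1$ barrier. We ask how much regularity is really needed.

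\medskip
\textbf{Main results.}
All our domains are uniformly Lipschitz: there are $r_0,\Lambda_0$ such that in each ball of radius $r_0$ centered on $S$, the domain is the subgraph of a $\Lambda_0$-Lipschitz function in suitable Cartesian coordinates. For $x\in S$, let $\Nor(x)$ be the set of limits of $\nu_S(x_j)$ along points of differentiability $x_j\to x$. For $x\in\Omega$, let $\Nor(x)=\emptyset$. We call $\Omega$ \emph{admissible} if
$$\gamma(r):=\sup\big\{r^{-1}\nu\cdot(y-x): x\in S,\ \nu\in\Nor(x),\ y\in\bar\Omega,\ |y-x|\le r\big\}$$
tends to $0$ as $r\to0$. This allows all bounded $C^1$ domains, as well as convex corners. A field $X\in C^1_c(\RR^{n+1},\RR^{n+1})$ is \emph{outward} if $X(x)\cdot\nu\ge0$ for all $x\in S$ and $\nu\in\Nor(x)$. A rough barrier may have very few tangential $C^1$ fields, so we state the boundary condition with outward ones.

\begin{definition}[free boundary Brakke flow]\label{def:flow}
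A free boundary Brakke flow in an admissible domain is a family $\MM=\{\mu_t\}_{t\ge0}$ of Radon measures on $\bar\Omega$ with locally uniformly bounded mass, together with a vector field $h\in L^2_{\rm loc}(d\mu_t\,dt)$, such that:
\begin{enumerate}[(1)]
\item for a.e.\ $t$, $\mu_t$ is the weight of an integral $n$-varifold $V_t$, and
\begin{equation}\label{B1}
\delta V_t(X)\ge-\int h\cdot X\,d\mu_t\quad\text{for all outward }X;
\end{equation}
\item for all $0\le a\le b$ and all nonnegative $\phi\in C^1_c(\RR^{n+1}\times[a,b])$,
\begin{equation}\label{B2}
\mu_b(\phi)-\mu_a(\phi)\le\int_a^b\!\!\int\big(-|h|^2\phi+h\cdot D\phi+\partial_t\phi\big)\,d\mu_t\,dt.
\end{equation}
\end{enumerate}
Its support $\spt\MM$ is the closure of $\bigcup_t\spt\mu_t\times\{t\}$.
\end{definition}

For smooth mean-convex domains this is Edelen's notion. For general smooth domains it includes all of Edelen's flows that put no mass on the part of $S$ with negative mean curvature (Proposition \ref{prop:edelen}). In a bounded admissible domain, a flow starts from the boundary of every set of finite perimeter (Proposition \ref{prop:exist}).

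For a $C^1$ barrier, set
$$\omega(r)=\sup\{|\nu_S(x)-\nu_S(y)|:x,y\in S,\ |x-y|\le r\}.$$
We write $Z_t$ for the time $t$ slice of a space-time set $Z$.

\begin{theorem}[avoidance principle]\label{thm:avoid}
There is a constant $c_n>0$ with the following property. Suppose that $S$ is $C^1$ and
\begin{equation}\label{eq:log}
\limsup_{r\to0}\ \omega(r)\log(1/r)<c_n.
\end{equation}
If $\MM$ is a free boundary Brakke flow and $\{N_t\}_{t\in[0,t_1]}$ is a classical flow with $\spt\mu_0\cap N_0=\emptyset$, then $(\spt\MM)_t\cap N_t=\emptyset$ for all $t\in[0,t_1]$.
\end{theorem}

For smooth barriers the proof applies to all of Edelen's flows (Remark \ref{rmk:mass}), so it recovers the avoidance of smooth flows in \cite{Bao,BH}. Since $\omega(r)\log(1/r)\le2\int_r^{\sqrt r}\omega(s)\,ds/s$, condition \eqref{eq:log} holds for all $C^{1,\alpha}$ and $C^{1,\rm Dini}$ domains. It also holds for some non-Dini domains, although for convex domains the Dini condition is necessary for the Hopf lemma \cite{AN}. Only the constant in \eqref{eq:log} can be improved:

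\begin{theorem}[sharpness]\label{thm:sharp}
For every $n\ge2$ there are a bounded $C^1$ domain with $\limsup_{r\to0}\omega(r)\log(1/r)<\infty$, a static classical flow $N$, and a free boundary Brakke flow $\MM$, such that $\spt\mu_0\cap N=\emptyset$ and $(\spt\MM)_t\cap N\ne\emptyset$ for some $t>0$.
\end{theorem}

Next, we let both flows be singular and noncompact, and we allow corners. We assume the exterior ball condition
\begin{equation}\label{EB}
\nu\cdot(y-x)\le\kappa|y-x|^2\qquad\text{for all }x\in S,\ \nu\in\Nor(x),\ y\in\bar\Omega.
\end{equation}
It holds with $\kappa=0$ for convex domains, and with some $\kappa\ge0$ for bounded $C^{1,1}$ domains.

\begin{theorem}[distance estimate]\label{thm:dist}
Assume \eqref{EB}. The supports $Z,Z'$ of any two free boundary Brakke flows satisfy
\begin{equation}\label{eq:dist}
\dist(Z_t,Z'_t)\ge e^{-C\kappa(\sqrt t+(1+\kappa)t)}\dist(Z_0,Z'_0)\qquad\text{for all }t\ge0,
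\end{equation}
where $C=C(n,r_0,\Lambda_0)$.
\end{theorem}

The quantitative statement in \cite{BH} requires one flow to be smooth and compact, and is truncated at a scale depending on that flow. Estimate \eqref{eq:dist} does not depend on the flows. It is a free boundary counterpart of White's noncompact avoidance principle \cite{Whi24}. For level set solutions in smooth bounded domains, related gradient bounds appear in \cite{JKMT}. Some restriction on mass lying in the barrier, such as the one built into \eqref{B1}, is necessary here (Remark \ref{rmk:annulus}).

Finally, we extend the matching theorem of \cite{HW20,Bao,BH} to these domains. The level set flow is understood in the viscosity sense, see Section \ref{sec:weak}. Recall that a Brakke flow is unit-regular if it is smooth in a space-time neighborhood of each point of Gaussian density one, and cyclic if the associated mod $2$ chains have no boundary for a.e.\ $t$.

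\begin{theorem}[matching Brakke flows]\label{thm:match}
Let $\Omega$ be bounded and satisfy \eqref{EB}. Let $q\in C^1(\RR^{n+1})$, and suppose that $Dq\neq0$ on $M=\{q=0\}\cap\bar\Omega$ and $\HH^n(M\cap S)=0$. Let $\KK$ be the level set flow of $K=\{q\le0\}\cap\bar\Omega$. Then there is a free boundary Brakke flow $\MM$, unit-regular and cyclic in $\Omega$, with $\mu_0=\HH^n\llcorner M$ and
$$(\spt\MM)_t=(\partial\KK)_t\qquad\text{for all }t>0,$$
where $\partial\KK$ is the boundary relative to $\bar\Omega\times\RR$.
\end{theorem}

This is the outer flow; replacing $q$ by $-q$ gives the inner flow. We make no regularity assertion at points of $S$. We also leave open the best constant $c_n$, sharpness for $n=1$, and whether two singular flows avoid each other under \eqref{eq:log} alone.

\medskip
\textbf{Outline.}
Theorems \ref{thm:avoid} and \ref{thm:dist} both follow by showing that an inequality
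$$|x-y|\ge u(x,t)+u(y,t)$$
between points $x,y$ of the two flows is preserved. The use of a variable gap is related to Caffarelli's sup-convolutions \cite{Caf}, to Ilmanen's localized avoidance principle \cite[App C]{CCMS}, and to the conformal factors of \cite{GS}.

The new point is the choice of $u$. For Theorem \ref{thm:avoid}, it behaves like $\eps\sigma|\log\sigma|^{-1/2}$, where $\sigma$ is a regularized version of $\dist(\cdot,S)+\ell$. For small $\ell$, its slope on $S$ exceeds the oscillation of $\nu_S$, which rules out contact on the barrier. Near $S$, the classical flow is transverse to the level sets of $\sigma$, so convexity in $\sigma$ produces a good term of size $\eps\sigma^{-1}|\log\sigma|^{-3/2}$. Condition \eqref{eq:log} is what makes this term dominate the curvature of the level sets.

For Theorem \ref{thm:sharp}, we build a domain with a waist whose cross-section has a non-Dini point. An explicit supersolution then forces nearby flows into that point.

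Section 2 contains preliminaries. Theorems \ref{thm:avoid} and \ref{thm:dist} are proved in Section 3, Theorem \ref{thm:sharp} in Section 4, and Theorem \ref{thm:match} in Section 5.

\section{Preliminaries}
From now on $\Omega$ is admissible. For a linear hyperplane $T$, we write $P_T$ for the orthogonal projection onto $T$ and $\tr_T$ for the trace over $T$. An inequality involving $\nu$ at a point $x$ is meant for all $\nu\in\Nor(x)$, and is vacuous for $x\in\Omega$. Since $\Nor$ has closed graph, the condition $p\cdot\nu>0$ is open in $(x,p)$.

\subsection{Admissible domains}
By the Lipschitz condition, there is $c_0>0$ such that $\Omega\cap B_r(x)$ contains a ball of radius $c_0r$ whenever $x\in\bar\Omega$ and $r\le r_0$.

\begin{lemma}[geometry of admissible domains]\label{lem:dom}
There are constants $c,C>0$, depending only on $n,r_0,\Lambda_0$, such that:
\begin{enumerate}[(i)]
\item If $r\le r_0$ and $\gamma(r)\le c$, there is $\psi_r\in C^2(\RR^{n+1})$ with $0\le\psi_r\le Cr$, $|D\psi_r|\le C$, $|D^2\psi_r|\le C/r$, and $D\psi_r\cdot\nu\ge1$ on $S$.
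\item There is a proper $C^2$ function $w\ge0$ with $Dw$ and $D^2w$ bounded, and $Dw\cdot\nu\ge1$ on $S$.
\item For $x_0\in\bar\Omega$ and all small $r$, there is $p\in B_r(x_0)$ with $(x-p)\cdot\nu>0$ for all $x\in S\cap B_{3r}(p)$.
\item The flow $\Phi_s$ of an outward field satisfies $\Omega\subset\Phi_s(\Omega)$ for $s\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\psi_r(x)=Ar^{-n}\int_{\RR^{n+1}\setminus\Omega}(1-|x-y|^2/r^2)_+^4\,dy$. The upper bounds are clear, and
$$D\psi_r(x)\cdot\nu=8Ar^{-n-2}\int_\Omega(1-|x-y|^2/r^2)_+^3\ \nu\cdot(x-y)\,dy.$$
The affine function $y\mapsto\nu\cdot(x-y)+r\gamma(r)$ has unit gradient and is nonnegative on $\Omega\cap B_r(x)$. Its mean over a ball of radius $c_0r/2$ in $\Omega\cap B_{r/2}(x)$ is therefore at least $c_0r/2$. Hence $D\psi_r\cdot\nu\ge A(c'-C'\gamma(r))$, and we choose $c=c'/(2C')$ and $A=2/c'$.

(ii) Take $w=2\psi_r+\sqrt{1+|x|^2}$ for one small $r$.

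(iii) As in \cite[Lem 2.3]{BH}, we move the center inwards. Choose $B_{c_0r}(p)\subset\Omega\cap B_r(x_0)$. Using $y=p+c_0r\nu$ in the definition of $\gamma$ gives $(x-p)\cdot\nu\ge c_0r-4r\gamma(4r)>0$.

(iv) The diffeomorphism $\Phi_s$ preserves the field $X$, so $X$ is outward for $\Phi_s(\Omega)$. Thus $\frac d{ds}\int_{\Phi_s(\Omega)}\phi=\int_{\Phi_s(\Omega)}\Div(\phi X)\ge0$ for all test functions $\phi\ge0$. This gives the inclusion up to a null set. Both sets are the interiors of their closures, so it holds exactly.
\end{proof}

Suppose now that $S$ is $C^1$. Let $d_S$ be the signed distance to $S$, positive in $\Omega$, and let $\zeta(x)$ be any point of $S$ nearest to $x$. Then $Dd_S=-\nu_S\circ\zeta$ almost everywhere. For $x\in\bar\Omega$ and $s>0$, the triangle inequality gives
\begin{equation}\label{eq:Dd}
|Dd_S+\nu_S(\zeta(x))|\le\omega(2d_S(x)+2s)\quad\text{a.e.\ in }B_s(x).
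\end{equation}
Taking $x\in S$ and integrating, we get $\gamma(r)\le\omega(2r)$. In particular, the domains in Theorems \ref{thm:avoid} and \ref{thm:sharp} are admissible. We will use a shifted form of Lieberman's regularized distance \cite{Lie}.

\begin{lemma}[regularized distance]\label{lem:sigma}
If $S$ is $C^1$ and $\ell>0$, there is a smooth $2$-Lipschitz function $\sigma$ on $\{d_S>-\ell\}$ such that, on $\bar\Omega$,
\begin{gather*}
\tfrac23(d_S+\ell)\le\sigma\le2(d_S+\ell),\\
|D\sigma+\nu_S\circ\zeta|\le2\omega(4\sigma),\qquad |D^2\sigma|\le C_n\,\omega(4\sigma)/\sigma .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\bar d(x,s)=\int d_S(x-sz)J(z)\,dz$, where $J$ is an even mollifier supported in $B_1$. It is $1$-Lipschitz in each variable. Hence the equation $\sigma=\ell+\bar d(x,\sigma/2)$ has a unique positive solution, which is smooth and $2$-Lipschitz and satisfies $|\sigma-\ell-d_S|\le\sigma/2$. Mollification reproduces affine functions, so \eqref{eq:Dd} yields, at $(x,\sigma/2)$,
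$$|D_x\bar d+\nu_S(\zeta(x))|,\ |\partial_s\bar d|\le\omega(4\sigma),\qquad|D^2_{x,s}\bar d|\le C\omega(4\sigma)/\sigma.$$
The remaining bounds follow by differentiating the equation for $\sigma$.
\end{proof}

\subsection{Free boundary Brakke flows}
For smooth $S$, put $H_S=\Div_S\nu_S$. In Edelen's definition, $h=S^TH$ is tangential on $S$, \eqref{B1} is replaced by equality for tangential $X$, and \eqref{B2} is required when $D\phi$ is tangential. Bao \cite[Prop 4.2]{Bao} showed that \eqref{B2} then holds for all nonnegative $\phi\in C^1_c$.

\begin{proposition}[consistency]\label{prop:edelen}
Let $S$ be smooth. Every flow in the sense of Definition \ref{def:flow} is a flow in Edelen's sense. Conversely, a flow in Edelen's sense satisfies, for a.e.\ $t$ and all outward $X$,
\begin{equation}\label{eq:edelen}
\delta V_t(X)\ge-\int h\cdot X\,d\mu_t+\int_SH_S\,X\cdot\nu_S\,d\mu_t.
\end{equation}
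In particular, it satisfies Definition \ref{def:flow} if $\mu_t(\{H_S<0\})=0$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
For the first claim, apply \eqref{B1} to $\pm X$ with $X$ tangential, and discard the normal part of $h$ on $S$. For the second, let $Y=((X\cdot\nu_S)\nu_S)\circ\zeta$ and $Y_r=\xi(d_S/r)Y$, where $\xi$ is an even cutoff function, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. Then $X-Y_r$ is tangential, and $\Div_TY_r\ge\xi(d_S/r)\Div_TY$ on $\bar\Omega$. Let $r\to0$, and use that the tangent plane of $V_t$ is $T_xS$ at $\mu_t$-a.e.\ $x\in S$.
\end{proof}

\begin{remark}\label{rmk:annulus}
In $\Omega=\{1<|x|<3\}$, the static unit sphere is a flow in Edelen's sense. So is the sphere $\{|x|^2=4-2nt\}$, continued by zero from time $3/(2n)$ on. Their supports meet at that time. Thus avoidance between two Brakke flows, as stated in \cite[Cor 1.4]{BH}, needs a hypothesis excluding the first flow. Definition \ref{def:flow} does exclude it.
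\end{remark}

We record two consequences of the definition. If $-D\phi(\cdot,t)$ agrees near $\spt\mu_t$ with an outward field for each $t$, then
\begin{equation}\label{eq:heat}
\mu_b(\phi)-\mu_a(\phi)\le\int_a^b\!\!\int\big(\partial_t\phi-\tr_{V_t}D^2\phi-|h|^2\phi\big)\,d\mu_t\,dt.
\end{equation}
Also, if $\phi\in C^1_c$ and $|X|\le\phi$, then $\phi Dw\pm X$ are outward. Hence \eqref{B1} gives
\begin{equation}\label{eq:var}
\|\delta V_t\|(\phi)\le C\int\big(|D\phi|+\phi+\phi|h|\big)\,d\mu_t.
\end{equation}

\begin{lemma}[compactness]\label{lem:cpt}
A sequence of free boundary Brakke flows with locally uniformly bounded masses has a subsequence such that $\mu^i_t\rightharpoonup\mu_t$ for every $t$ and $h^i\,d\mu^i_t\,dt\rightharpoonup h\,d\mu_t\,dt$, where the limit is a free boundary Brakke flow. The same holds for $(n+1)$-dimensional flows in $\Omega\times(0,\infty)$, with test functions and fields supported in $\RR^{n+1}\times(0,\infty)$.
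\end{lemma}
\begin{proof}
We follow \cite[Sec 7]{Ilm}. For time-independent $0\le\phi\in C_c^2$, use $h\cdot D\phi\le\frac12|h|^2\phi+|D\phi|^2/(2\phi)$ in \eqref{B2}. This shows that $\mu^i_t(\phi)-Ct$ is nonincreasing on bounded time intervals, and that $\iint|h^i|^2$ is locally bounded. Helly's theorem and weak compactness give the stated convergence. Since $\iint\phi|h|^2$ is lower semicontinuous, \eqref{B2} passes to the limit.

By Fatou's lemma, for a.e.\ $t$ there is a subsequence along which $\int|h^i|^2d\mu^i_t$ is locally bounded. Integral varifolds with locally bounded mass and first variation form a compact class \cite[6.4]{All}. So by \eqref{eq:var}, $\mu_t$ is the weight of an integral varifold $V_t$, and $V^i_t\to V_t$ along every such subsequence. By Chebyshev's inequality, the locally bounded functions $t\mapsto\delta V^i_t(X)$ converge locally in measure to $\delta V_t(X)$. Thus \eqref{B1} passes to the limit after integration over any time interval. A countable dense family of outward fields gives \eqref{B1} for a.e.\ $t$.
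\end{proof}

In the open set $\Omega$ our flows are ordinary integral Brakke flows. There, limits of unit-regular flows are unit-regular \cite[Thm 4.2]{SW}, and limits of cyclic flows are cyclic \cite[Thm 4.2]{Whi09}.

\subsection{Weak set flows}\label{sec:weak}
The next definition is the version for sets of the viscosity formulation in \cite{GS}; compare also \cite{HW23}.

\begin{definition}[weak set flow]
Let $K\subset\bar\Omega$ be closed. A closed set $Z\subset\bar\Omega\times[0,\infty)$ is a weak set flow from $K$ if the following holds. Whenever $f$ is $C^2$, $f|_Z$ has a local minimum at a point of $Z\setminus(K\times\{0\})$, and $Df\cdot\nu>0$ there, then at that point
\begin{equation}\label{W}
\partial_tf\le\tr_TD^2f\quad\text{for some hyperplane }T\perp Df.
\end{equation}
\end{definition}

Adding a quartic term, we may always assume that the minimum is strict. The track of a classical flow is a weak set flow from $N_0$. Indeed, at interior points \eqref{W} holds with $T$ the tangent plane. At boundary points the inward conormal is $-\nu_S$, so a minimum forces $Df\cdot\nu_S\le0$.

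\begin{lemma}[supports are weak set flows]\label{lem:spt}
The support $Z$ of a free boundary Brakke flow is a weak set flow from $\spt\mu_0$.
\end{lemma}
\begin{proof}
We adapt the argument of \cite{Ilm,AS}. Suppose that \eqref{W} fails at a strict local minimum, where $f=0$. By compactness of the Grassmannian, there are $A>0$ and a closed space-time ball $Q$ around this point on which $Df\cdot\nu>0$ and
$$\partial_tf-\tr_TD^2f+A|P_TDf|^2>0\quad\text{for all }T.$$
We may assume that $Q$ misses $\spt\mu_0\times\{0\}$, and that $f>0$ on $Z\cap Q$ away from the center. Choose $0<\eps<3/A$ with $f>\eps$ on $Z\cap(Q\setminus\frac12Q)$, and a cutoff $\xi$ supported in $Q$ and equal to $1$ near $\frac12Q$. Put $s=(\eps-f)_+$ and $\phi=\xi s^4$. Near $Z$, the field $-D\phi$ agrees with the outward field $4\xi s^3Df$. On $Z\cap Q$ we have $s\le\eps$, and so
$$\partial_t\phi-\tr_TD^2\phi=-4s^3(\partial_tf-\tr_TD^2f)-12s^2|P_TDf|^2\le0.$$
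By \eqref{eq:heat}, $\mu_t(\phi)=0$ for all $t$. This is impossible, since $\phi$ is positive at a point of $Z$.
\end{proof}

For sets $Z^i$, let $\limsup Z^i$ be the set of subsequential limits of points of $Z^i$.

\begin{lemma}[basic properties]\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item If $Z$ is a weak set flow from $K$, then $Z_0\subset K$. If $K=\emptyset$, then $Z=\emptyset$.
\item If $Z^i$ are weak set flows from $K^i$, then $\limsup Z^i$ is a weak set flow from $\limsup K^i$.
\item There is a largest weak set flow $\KK$ from $K$, and $\KK_0=K$. We call it the level set flow of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $x_0\in Z_0\setminus K$. Take $p$ from Lemma \ref{lem:dom}(iii), with $2r<\dist(x_0,K)$. The function $|x-p|^2+(2n+1)t$ attains its minimum over $Z$ at a point with $|x-p|\le r$. There \eqref{W} reads $2n+1\le2n$, which is absurd. For the second claim, minimize $w+Ct$ with $C$ large.

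(ii) A strict local minimum point of $f$ on $\limsup Z^i$ is a subsequential limit of local minimum points on $Z^i$, and \eqref{W} passes to the limit.

(iii) Let $\KK$ be the closure of the union of all weak set flows from $K$, one of which is $K\times\{0\}$. By (ii), each point of $\KK$ lies on a weak set flow from $K$. A local minimum on $\KK$ is also a local minimum on that flow.
\end{proof}

\section{Avoidance principle in nonsmooth domains}
\subsection{A two-point maximum principle}
Let $Z,Z'$ be weak set flows, and set $\ZZ=\{(x,y,t):x\in Z_t,\ y\in Z'_t\}$.

We use the following case of the Crandall--Ishii theorem \cite[Thm 3.2]{CIL}. Let $A_1,A_2$ be closed subsets of Euclidean spaces, and let $\Gamma\in C^2$ have a local minimum on $A_1\times A_2$ at $(p_1,p_2)$. Then for each $\eta>0$ there are symmetric matrices $Q_1,Q_2$ with
$$\operatorname{diag}(Q_1,Q_2)\le D^2\Gamma(p_1,p_2)+\eta I,$$
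such that $(p_k,D_{p_k}\Gamma,Q_k)$ is a limit of triples $(p,Df(p),D^2f(p))$, where $f\in C^2$ has a local minimum on $A_k$ at $p$.

\begin{lemma}[two-point inequality]\label{lem:two}
Let $G\in C^2$ have a local minimum on $\ZZ$ at $(x,y,t)$ with $t>0$. Suppose that $D_xG\cdot\nu>0$ at $x$ and $D_yG\cdot\nu>0$ at $y$. Then there are hyperplanes $T\perp D_xG$ and $T'\perp D_yG$ such that, for all orthonormal bases $(a_i)$ of $T$ and $(b_i)$ of $T'$,
$$\partial_tG\le\sum_{i=1}^nD^2G(v_i,v_i),\qquad v_i=(a_i,b_i).$$
\end{lemma}
\begin{proof}
Assume that the minimum is strict. The functions $G(x,y,t)+j(t-s)^2$ of $((x,t),(y,s))\in Z\times Z'$ have local minimum points converging to the given point as $j\to\infty$. Apply the Crandall--Ishii theorem there, with $\eta=1/j$. The boundary hypothesis of \eqref{W} is open and its conclusion is closed. So for large $j$ there are $T_j\perp D_xG$ and $T_j'\perp D_yG$ with
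$$\partial_tG+2j(t-s)\le\tr_{T_j}Q_1,\qquad-2j(t-s)\le\tr_{T'_j}Q_2.$$
Adding these gives $\partial_tG\le\sum_iD^2G(v_i,v_i)+2n/j$ for any orthonormal bases of $T_j$ and $T_j'$. Now pass to a subsequential limit.
\end{proof}

Given a function $u(x,t)$, we abbreviate
$$\rho=|x-y|,\qquad e=(x-y)/\rho,\qquad U=u(x,t)+u(y,t).$$

\begin{proposition}[variable gap]\label{prop:gap}
Let $u>0$ be $C^2$ near $\bar\Omega\times[0,\tau]$, with $u$, $1/u$ and the derivatives of $u$ up to order two bounded on this set. Assume:
\begin{enumerate}[(a)]
\item $\rho\ge U$ on $\ZZ\cap\{t=0\}$;
\item $(e-Du(x,t))\cdot\nu\ge0$ whenever $x\in S$, $y\in\bar\Omega$ and $0<\rho<U$.
\end{enumerate}
Suppose that $\rho<U$ somewhere on $\ZZ\cap\{t<\tau\}$. Then for every $\eta>0$ there are a point $(x,y,t)\in\ZZ$ with $0<t<\tau$ and $U/2\le\rho<U$, and hyperplanes $T,T'$, such that
\begin{gather}
|P_Te|\le|Du(x,t)|+\eta,\qquad|P_{T'}e|\le|Du(y,t)|+\eta,\label{eq:tilt}\\
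\tr_TD^2u(x,t)+\tr_{T'}D^2u(y,t)-\partial_tU\le\frac{(|P_Te|^2+|P_{T'}e|^2)^2}{\rho}.\label{eq:gap}
\end{gather}
If $Z'$ is the track of a classical flow $\{N_t\}$ and $|Du|\le\frac12$, then $T'=T_yN_t$.
\end{proposition}
\begin{proof}
Let $\beta=\inf u$ and $F=\rho-U+\beta$. Where $F>0$, we have $\rho\ge U/2\ge\beta$, so the first two derivatives of $F$ are bounded there. Hence
$$G=F_+^3+\frac{\delta}{\tau-t}+\alpha\big(w(x)+w(y)\big)$$
is $C^2$ for $t<\tau$. Fix $\delta>0$ so small that $\inf_{\ZZ\cap\{t<\tau\}}G<\beta^3$ for all small $\alpha>0$. The infimum is attained, since $w$ is proper. At a minimum point $F<\beta$. Thus $\rho<U$, and $t>0$ by (a). By (b) and the choice of $w$, we have $D_xG\cdot\nu>0$ at $x$. By symmetry, $D_yG\cdot\nu>0$ at $y$. Lemma \ref{lem:two} gives
\begin{equation}\label{eq:G}
\frac{\delta}{\tau^2}\le3F_+^2\Big(\sum_iD^2F(v_i,v_i)-\partial_tF\Big)+6F_+\sum_i(DF\cdot v_i)^2+C\alpha.
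\end{equation}
Consequently $F$ stays above a positive constant as $\alpha\to0$. From $P_TD_xG=0$ and $P_{T'}D_yG=0$ we now get
$$P_T(e-Du(x,t))=O(\alpha),\qquad P_{T'}(e+Du(y,t))=O(\alpha).$$
This proves \eqref{eq:tilt} for small $\alpha$, and shows that $DF\cdot v_i=O(\alpha)$. So for small $\alpha$ the bracket in \eqref{eq:G} is positive. With $\Pi=P_{e^\perp}$, this says that the left side of \eqref{eq:gap} is at most $\rho^{-1}\sum_i|\Pi(a_i-b_i)|^2$.

It remains to choose the bases. Fix an orthonormal basis $(f_i)$ of $e^\perp$. Let $a_i$ be the image of $f_i$ under the rotation that fixes $e^\perp\cap T$ and takes $e^\perp$ to $T$ through an angle $\vartheta\in[0,\pi/2]$. Then $\sin\vartheta=|P_Te|$, and
$$\Big(\sum_i|\Pi a_i-f_i|^2\Big)^{1/2}=1-\cos\vartheta\le|P_Te|^2.$$
Choose $b_i$ in the same way. The triangle inequality gives \eqref{eq:gap}.

In the classical case, $G(x,\cdot,t)$ is minimized over $N_t$ at $y$. Since $D_yG\cdot\nu>0$, the point $y$ is not in $\partial N_t$. So $D_yG$ is normal to $N_t$. It is nonzero for small $\alpha$, and hence $T'=T_yN_t$.
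\end{proof}

\subsection{Proof of the avoidance principle}
By Lemmas \ref{lem:spt} and \ref{lem:basic}(i), Theorem \ref{thm:avoid} reduces to the following statement. We take $c_n=1/(8nC_n)$, with $C_n$ from Lemma \ref{lem:sigma}, and write $L(s)=\log(1/s)$.

\begin{theorem*}[avoidance principle for weak set flows]
Assume \eqref{eq:log}. If a weak set flow $Z$ and a classical flow $\{N_t\}_{t\in[0,t_1]}$ are disjoint at time $0$, then they are disjoint at all times.
\end{theorem*}
\begin{proof}
Fix a smooth function $g$ on $(0,\infty)$, constant on $[1,\infty)$, with $g(0+)=0$, $0\le g'\le1$, and $g'=L^{-1/2}$ on $(0,\frac13]$. On the last interval,
\begin{equation}\label{eq:g}
g''(s)=\frac1{2sL(s)^{3/2}},\qquad g(s)\ge\frac s2\,g'(s/2)\ge\frac{s}{4L(s)^{1/2}}.
\end{equation}
By \eqref{eq:log}, and by compactness and the boundary condition of $\{N_t\}$, we can fix $s_1\in(0,\frac16]$ such that
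\begin{gather}
3\omega(6s_1)\le\tfrac1{10},\qquad nC_n\,\omega(4s)L(s)\le\tfrac18\quad\text{for }s\le2s_1,\label{eq:s1}\\
|\nu_{N_t}(y)\cdot\nu_S(\zeta(y))|\le\tfrac1{10}\quad\text{for }y\in N_t\text{ with }d_S(y)\le2s_1.\label{eq:trans}
\end{gather}
Let $Z'$ be the track of $\{N_t\}$, let $\tau=t_1+1$, and set
$$u(x,t)=\eps_t\,g(\sigma(x)),\qquad\eps_t=\eps e^{-\lambda t},$$
with $\sigma$ from Lemma \ref{lem:sigma}. We will choose first $\lambda$ large, then $\eps\le\frac1{100}$ small, and finally $\ell$ small. Note that $|Du|\le2\eps_tg'(\sigma)$. If $\rho<U$, then $\rho\le\eps(\sigma(x)+\sigma(y))$. Since $\sigma$ is $2$-Lipschitz, it follows that
\begin{equation}\label{eq:comp}
\rho\le\tfrac14\min\{\sigma(x),\sigma(y)\},\qquad\tfrac23\le\sigma(x)/\sigma(y)\le\tfrac32.
\end{equation}

Hypothesis (a) of Proposition \ref{prop:gap} holds once $2\eps\le\dist(Z_0,N_0)$. To check (b), let $x\in S$ and put $s=\sigma(x)\le2\ell$. By \eqref{eq:comp}, $e\cdot\nu\ge-\gamma(\rho)\ge-\omega(s)$. Therefore
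$$(e-Du(x,t))\cdot\nu\ge-\omega(s)+\eps_\tau L(s)^{-1/2}\big(1-2\omega(4s)\big).$$
This is positive for small $\ell$, because $\omega(s)=O(1/L(s))$.

Suppose now that the flows meet. Apply Proposition \ref{prop:gap} with $\eta=\eps_\tau L(2\ell/3)^{-1/2}$. By \eqref{eq:tilt}, $|P_Te|$ and $|P_{T'}e|$ are at most $3\eps_t$.

\emph{Case 1: $\sigma(y)>s_1$.} Then also $\sigma(x)\ge s_1/2$. At both points $|D^2u|\le C\eps_t$ and $u\ge\eps_t/C$, with $C=C(n,s_1)$. So \eqref{eq:gap} gives $\lambda\le C'(n,s_1)$. We exclude this by the choice of $\lambda$.

\emph{Case 2: $s:=\sigma(y)\le s_1$.} Put $\nu_0=\nu_S(\zeta(y))$. By \eqref{eq:comp}, $|\zeta(x)-\zeta(y)|\le4s_1$. So by Lemma \ref{lem:sigma} and \eqref{eq:s1}, both $D\sigma(x)$ and $D\sigma(y)$ lie within $\frac1{10}$ of $-\nu_0$. Since $T'=T_yN_t$, \eqref{eq:trans} gives $|P_{T'}\nu_0|\ge0.99$. Moreover, $\|P_T-P_{T'}\|\le|P_Te|+|P_{T'}e|\le6\eps$. Hence
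$$|P_TD\sigma(x)|^2\ge\tfrac12,\qquad|P_{T'}D\sigma(y)|^2\ge\tfrac12.$$
Using \eqref{eq:g} and \eqref{eq:s1}, we obtain
$$\tr_{T'}D^2u(y,t)\ge\eps_t\Big(\frac{g''(s)}2-nC_ng'(s)\frac{\omega(4s)}s\Big)\ge\frac{\eps_t}{8sL(s)^{3/2}}.$$
In the same way $\tr_TD^2u(x,t)\ge0$, and clearly $-\partial_tU\ge0$.

On the other hand, $s\ge2\ell/3$ implies $\eta\le\eps_tL(s)^{-1/2}$. So \eqref{eq:tilt} and \eqref{eq:comp} bound $|P_Te|$ and $|P_{T'}e|$ by $C\eps_tL(s)^{-1/2}$. Also $\rho\ge\eps_ts/(8L(s)^{1/2})$ by \eqref{eq:g}. Thus \eqref{eq:gap} yields
$$\frac{\eps_t}{8sL(s)^{3/2}}\le\frac{C\eps_t^3}{sL(s)^{3/2}}$$
with an absolute constant $C$. This is false for small $\eps$.
\end{proof}

\begin{remark}[mass on a smooth barrier]\label{rmk:mass}
Let $S$ be smooth with bounded curvature, as in \cite{Ede}, say $H_S\ge-\Lambda$. Then Theorem \ref{thm:avoid} holds for every flow in Edelen's sense. Indeed, using \eqref{eq:edelen} in Lemma \ref{lem:spt} adds at most $4\Lambda s^3|Df|$ to the integrand, and only on $S$, where $T=T_xS$ almost everywhere. So \eqref{W} holds with an extra term $\Lambda|Df|$, which does not affect the inclusion $Z_0\subset K$. The extra term is needed only if $x\in S$ and $Df$ is parallel to $\nu_S$, since otherwise $12s^2|P_TDf|^2$ absorbs it.

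The same then holds in Lemma \ref{lem:two}, with extra term $\Lambda|D_xG|$. In \eqref{eq:G} this is $O(F_+^2+\alpha)$, so $F$ is still bounded below. Hence, for small $\alpha$, the vector $D_xG$ makes an angle $O(\eps)$ with the normal line of $N_t$ at $y$. If $x\in S$ and $\eps$ is small, it is therefore not parallel to $\nu_S(x)$, and the extra term is absent.
\end{remark}

\subsection{Proof of the distance estimate}
Theorem \ref{thm:dist} follows from Lemma \ref{lem:spt} and the next statement.

\begin{theorem*}[distance estimate for weak set flows]
Under \eqref{EB}, any two weak set flows satisfy \eqref{eq:dist}.
\end{theorem*}
\begin{proof}
Fix $t_*>0$ and a finite $R$ with $0<R\le\dist(Z_0,Z'_0)$. Define $r$ by $1/r=C_1(1+\kappa)+t_*^{-1/2}$. Since $\gamma(r)\le\kappa r$, we can choose $C_1=C_1(n,r_0,\Lambda_0)$ so large that Lemma \ref{lem:dom}(i) applies and $\psi:=3\kappa\psi_r\le\frac12$. Then
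\begin{equation}\label{eq:psi}
0\le\psi\le C\kappa\sqrt{t_*},\quad|D\psi|\le C\kappa,\quad|D^2\psi|\le C\kappa(1+\kappa+t_*^{-1/2}).
\end{equation}
Let $\lambda_0=n\|D^2\psi\|_\infty+4\|D\psi\|_\infty^2$ and $\lambda>\lambda_0$. We apply Proposition \ref{prop:gap} with $\tau=2t_*$ and $u=\frac R2\exp(-\lambda t-\psi)$. Hypothesis (a) is clear. For (b), note that $\rho<U\le3u(x,t)$, so by \eqref{EB},
$$(e-Du(x,t))\cdot\nu\ge-\kappa\rho+3\kappa u(x,t)\ge0.$$

Suppose that $\rho<U$ somewhere on $\ZZ\cap\{t<\tau\}$. The left side of \eqref{eq:gap} is at least $(\lambda-n\|D^2\psi\|_\infty)U$. The right side is at most
$$\frac{2(|P_Te|+|P_{T'}e|)^2}{\rho}\le\frac{4(\|D\psi\|_\infty U+2\eta)^2}{U}.$$
Since $U$ is bounded below, this contradicts $\lambda>\lambda_0$ for small $\eta$. Hence $\rho\ge U$ at time $t_*$. Letting $\lambda\downarrow\lambda_0$ gives $\dist(Z_{t_*},Z'_{t_*})\ge R\exp(-\lambda_0t_*-\sup\psi)$, and \eqref{eq:psi} finishes the proof.
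\end{proof}

\section{Failure of avoidance at the logarithmic threshold}
A Brakke flow may escape a collision by vanishing. We therefore first construct flows that separate two regions.

\subsection{Elliptic regularization}
We follow Ilmanen's scheme \cite{Ilm}, used for smooth barriers in \cite{Ede}. Lemma \ref{lem:dom}(iv) makes it work without smoothness. Write $\mu_E=|D1_E|\llcorner\Omega$ for the relative perimeter measure of $E\subset\Omega$.

\begin{proposition}[existence]\label{prop:exist}
Let $\Omega$ be bounded, and let $E_0\subset\Omega$ have finite relative perimeter $m_0$. There is a free boundary Brakke flow $\MM$, unit-regular and cyclic in $\Omega$, with $\mu_0=\mu_{E_0}$ and $\mu_t(\bar\Omega)\le m_0$. There is also a locally constant function
$$\chi:(\bar\Omega\times[0,\infty))\setminus\spt\MM\to\{0,1\}$$
with $\chi(\cdot,0)=1_{E_0}$ a.e.\ on its domain. The set $\EE=\spt\MM\cup\{\chi=1\}$ is a weak set flow from $\overline{E_0}$.
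\end{proposition}
\begin{proof}
\emph{Step 1: translators.} Let $z$ be the last coordinate of $\Omega\times\RR$. By BV compactness, the functional
$$I_\eps(E)=\frac1\eps\int_{\Omega\times[0,\infty)}e^{-z/\eps}\,d|D1_E|$$
has a minimizer $E^\eps$ among subsets of $\Omega\times\RR$ that agree with $E_0\times\RR$ in $\{z<0\}$. Comparison with $E_0\times\RR$ gives $I_\eps(E^\eps)\le m_0$. Let $\pi^\eps=|D1_{E^\eps}|\llcorner(\Omega\times(0,\infty))$.

Let $X$ be outward for $\Omega\times\RR$ and supported in $\{z>0\}$, with flow $\Phi_s$. By Lemma \ref{lem:dom}(iv), for $s\ge0$ the relative reduced boundary of $\Phi_s(E^\eps)\cap(\Omega\times\RR)$ lies in the image of that of $E^\eps$. Minimality thus gives $\int e^{-z/\eps}(\Div_TX-X\cdot e_z/\eps)\,d\pi^\eps\ge0$. Replacing $X$ by $e^{z/\eps}X$, we obtain \eqref{B1} with $h^\eps=-e_z^\perp/\eps$.

Both fields $\pm\phi e_z$ are outward, so
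\begin{equation}\label{eq:ez}
\int e_z^\top\cdot D\phi\,d\pi^\eps=\frac1\eps\int|e_z^\perp|^2\phi\,d\pi^\eps.
\end{equation}
Equivalently,
\begin{equation}\label{eq:dz}
\int\partial_z\phi\,d\pi^\eps=\eps\int\big(|h^\eps|^2\phi-h^\eps\cdot D\phi\big)\,d\pi^\eps.
\end{equation}
Let $\pi^\eps_t$ be the translate of $\pi^\eps$ by $-te_z/\eps$, restricted to $\{z>0\}$. By \eqref{eq:dz}, this family satisfies \eqref{B2} with equality. In the interior it is cyclic, being a boundary, and unit-regular by Allard's regularity theorem.

\emph{Step 2: estimates.} Take $\phi=\phi(z)$ in \eqref{eq:ez}. It follows that the pushforwards of $|e_z^\top|^2\pi^\eps$ and $|e_z^\perp|^2\pi^\eps$ to the $z$-axis are $m\,dz$ and $-\eps\,dm$, for a nonincreasing function $m\ge0$. Also,
$$m(0+)=-\int_0^\infty d(e^{-z/\eps}m)=\frac1\eps\int e^{-z/\eps}d\pi^\eps\le m_0.$$
Consequently,
\begin{equation}\label{eq:mass}
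\pi^\eps(\{a<z<b\})\le m_0(b-a+\eps),\qquad\int|e_z^\perp|^2d\pi^\eps\le\eps m_0.
\end{equation}
The perimeter of $E^\eps$ in $\Omega\times\{0\}$ is at most $\eps m_0$. So by Cauchy--Schwarz, the horizontal slices satisfy, for a.e.\ real $a<b$,
\begin{equation}\label{eq:slice}
|E^\eps(a)\,\triangle\,E^\eps(b)|\le\eps m_0+m_0\sqrt{\eps(b-a+\eps)}.
\end{equation}

\emph{Step 3: the limit.} By \eqref{eq:mass} and Lemma \ref{lem:cpt}, the flows $\pi^\eps_t$ subconverge to a flow $(\tilde\mu_t,\tilde h)$. Integrating \eqref{eq:dz} in time shows that $\tilde\mu_t$ is invariant in $z$ for a.e.\ $t$. Since $h^\eps\cdot e_z=-\eps|h^\eps|^2$, we also have $\tilde h\cdot e_z=0$. Fix $0\le\theta\in C_c^\infty(0,\infty)$ with $\int\theta=1$, and set
$$\mu_t(\phi)=\tilde\mu_t(\theta\phi),\qquad h=\int\theta\tilde h\,dz.$$
For a.e.\ $t$ we have $\tilde\mu_t=\mu_t\times dz$, and $\mu_t$ is integral because this product is \cite[Sec 8]{Ilm}. Testing with $\theta X$ and $\theta\phi$, and using Jensen's inequality, gives \eqref{B1} and \eqref{B2}. Unit-regularity and cyclicity in the interior pass to the limit and to the factor. By \eqref{eq:mass}, $\mu_t(\bar\Omega)\le m_0$.

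By \eqref{eq:mass}, \eqref{eq:slice}, BV compactness and the Arzel\`a--Ascoli argument, we may assume that for every $t\ge0$ the sets $(E^\eps-te_z/\eps)\cap\{z>0\}$ converge in $L^1_{\rm loc}$ to a product $E_t\times(0,\infty)$. Here $E_0$ is the given set, and $|E_t\triangle E_s|\le m_0|t-s|^{1/2}$. Lower semicontinuity gives $\mu_{E_t}\le\mu_t$. Comparing total masses, we get $\mu_0=\mu_{E_0}$.

\emph{Step 4: the enclosed region.} Near a point outside $\spt\MM$, each $1_{E_t}$ is a.e.\ constant in $\Omega$. By continuity in $L^1$, the constant does not depend on $t$. This defines $\chi$, and $\EE$ is closed. At points of $\spt\MM$, condition \eqref{W} for $\EE$ follows from Lemma \ref{lem:spt}. Any other point of $\EE\setminus(\overline{E_0}\times\{0\})$ has $t>0$, and a local minimum there is a local minimum on $\bar\Omega\times\RR$. If the point were on $S$, a cutoff of $Df$ would be outward. Flowing backwards along it would decrease $f$ within $\bar\Omega$, by Lemma \ref{lem:dom}(iv). So the point is in $\Omega$, where $\partial_tf=0$, $Df=0$ and $D^2f\ge0$.
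\end{proof}

\subsection{The counterexample}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the domain.} Let $b(s)=s/L(s)$, with $b(0)=0$. Let $\xi$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set $\Omega=\{\Psi<0\}$, where
$$\Psi(x)=|x|^2-x_1+\xi(|x|/r_1)\big(5b(|x|)-21b(|x_2|)\big).$$
The last term has $C^1$ norm $O(1/L(r_1))$. So for small $r_1$, $\Omega$ is a small $C^1$ perturbation of a ball.

At distance $s$ from its singular set, each of $b(|x|)$ and $b(|x_2|)$ has gradient $O(1/L(s))$ and Hessian $O(1/s)$. For two points at distance $r$, use the first bound if both are within $2\sqrt r$ of that set, and the second otherwise. This gives $\omega(r)=O(1/L(r))$. Since $\Psi$ is even in $x_2$, the flat slice $N=\bar\Omega\cap\{x_2=0\}$ meets $S$ orthogonally. It is thus a static classical flow.

\emph{Step 2: a supersolution.} Write $s=|x|$, $\hat x=x/s$ and $L=L(s)$. Near the origin, define
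$$\varphi(x)=\frac{x_1-5b(s)}{L}+s^2-x_2=\frac{x_1}L-\frac{5s}{L^2}+s^2-x_2.$$
We claim that for small $r$, the following hold on $W=\bar\Omega\cap\bar B_r\cap\{x_2\ge0\}$:
\begin{gather}
\varphi\ge s^2-2x_2,\label{c1}\\
\tr_TD^2\varphi<-1\quad\text{for all hyperplanes $T$, if }x\ne0,\label{c2}\\
D\varphi\cdot\nu_S>0\quad\text{if }x\in S\text{ and }\varphi(x)<0.\label{c3}
\end{gather}
First, $\Psi\le0$ gives $x_1-5b(s)\ge-21b(x_2)\ge-Lx_2$, which is \eqref{c1}. Next,
\begin{align*}
sL^2\tr_TD^2(x_1/L)&=2P_Te_1\cdot\hat x+\hat x_1(n-2|P_T\hat x|^2)+O(1/L),\\
sL^2\tr_TD^2(s/L^2)&=n-|P_T\hat x|^2+O(1/L).
\end{align*}
Since $n\ge2$, it follows that
$$sL^2\tr_TD^2\varphi\le(n+2)-5(n-1)+O(1/L)\le-1+O(1/L).$$
This proves \eqref{c2}. Finally, if $\varphi<0$, then $x_2>s^2/2\ge s^3$ by \eqref{c1}, so $L\le L(x_2)\le3L$. We have
$$D\varphi=\frac{e_1}L-e_2+O(L^{-2}),\qquad D\Psi=-e_1+\frac{5\hat x}L-\frac{21e_2}{L(x_2)}+O(L^{-2}).$$
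Hence $D\varphi\cdot D\Psi\ge(-1-5+7)/L+O(L^{-2})>0$, which is \eqref{c3}.

\emph{Step 3: the collision.} Let $\MM,\chi,\EE$ be given by Proposition \ref{prop:exist} for $E_0=\Omega\cap\{x_2<\eps\}$, and put $\tau=2\eps$. Then $\spt\mu_0\subset\{x_2=\eps\}$ is disjoint from $N$. By Lemma \ref{lem:basic}(iii) and compactness, the level set flow of $\bar\Omega\cap\{x_2\le r^2/4\}$ stays in $\{x_2\le r^2/2\}$ for a positive time. So we can fix $\eps$ so small that
\begin{equation}\label{c4}
\EE_t\subset\{x_2\le r^2/2\}\quad\text{for }t\le\tau.
\end{equation}

Suppose that $\spt\MM$ misses $N\times[0,\tau]$. Since $\chi=1$ on $N\times\{0\}$, we then have $\chi=1$ on a relative neighborhood of $N\times[0,\tau]$. For small $a>0$, the point $a(e_1+e_2)$ lies in $\Omega$, hence in $\EE_t$ for all $t\le\tau$, and $\varphi$ is negative there. So for small $\delta>0$, the function
$$f=\varphi+\tau-t+\frac\delta{\tau-t}$$
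attains a negative minimum on $\EE\cap(W\times[0,\tau))$.

At a minimum point, \eqref{c1} gives $2x_2>|x|^2+\tau-t$. Thus $x_2>0$. Moreover, $|x|<r$ by \eqref{c4}, and $t>0$ because $\EE_0\subset\{x_2\le\eps\}$. So this is a local minimum of $f$ on $\EE$. By \eqref{c3} we may apply \eqref{W}, which gives $-1<\partial_tf\le\tr_TD^2\varphi$. This contradicts \eqref{c2}.
\end{proof}

\section{The outer flow and its matching Brakke flow}
To match supports up to a nonsmooth barrier, we need a boundary version of Brakke's clearing out lemma \cite[6.3]{Bra}. We use the Sobolev inequality \cite[Sec 7]{All}, \cite{MS}: an integral $n$-varifold $V$ with weight $\mu$ and locally bounded first variation satisfies
$$\|\phi\|_{L^{n/(n-1)}(\mu)}\le C\big(\mu(|D\phi|)+\|\delta V\|(\phi)\big)\quad\text{for }0\le\phi\in C_c^1,$$
with the $L^\infty$ norm when $n=1$.

\begin{lemma}[clearing out]\label{lem:clear}
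Let $\MM^i\to\MM$ as in Lemma \ref{lem:cpt}. If $x_0\in\bar\Omega$, $t_0>0$ and $(x_0,t_0)\notin\spt\MM$, then a fixed neighborhood of $(x_0,t_0)$ misses $\spt\MM^i$ for all large $i$.
\end{lemma}
\begin{proof}
For small $r$, take $p$ from Lemma \ref{lem:dom}(iii), and set $t'=t_0-r^2/(2n+1)$. For $t\ge t'$, put
$$v=\big(4r^2-|x-p|^2-(2n+1)(t-t')\big)_+,$$
and let $m_i(t)=\mu^i_t(v^4)$ and $Q_i(t)=\mu^i_t(v^3+|h^i|^2v^4)$. Then $v(x_0,t_0)>0$, and $m_i(t')\to0$ if $r$ is small. The field $-D(v^4)$ is outward, and $(\partial_t-\tr_TD^2)v^4\le-4v^3$. By \eqref{eq:heat}, $m_i$ is nonincreasing and $m_i'\le-Q_i$ almost everywhere.

The Sobolev inequality and \eqref{eq:var} give $\|v^4\|_{L^{n/(n-1)}(\mu^i_t)}\le CQ_i$. By H\"older's inequality, $\mu^i_t(v^{4+3/n})\le CQ_i^{1+1/n}$. Interpolating with $\mu^i_t(v^3)\le Q_i$ yields $m_i\le CQ_i^{(n+4)/(n+3)}$. Hence $m_i^{1/(n+4)}$ decreases at a rate bounded below independently of $i$, until it vanishes. For large $i$, it vanishes for all $t\ge(t'+t_0)/2$.
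\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:match}]
As in \cite{HW20,Bao}, we approximate $K$ from outside. Let $\MM^i,\chi^i,\EE^i$ be given by Proposition \ref{prop:exist} for $\Omega\cap\{q<1/i\}$, with $i$ large. Since $Dq\ne0$ on $M$ and $\HH^n(M\cap S)=0$, we have $\mu^i_0\rightharpoonup\HH^n\llcorner M$. By Lemma \ref{lem:cpt}, a subsequence converges to a flow $\MM$ with $\mu_0=\HH^n\llcorner M$, unit-regular and cyclic in $\Omega$.

By Lemma \ref{lem:spt}, $\spt\MM\subset\KK$. The set $(\spt\MM^i)_0\subset\{q=1/i\}$ has positive distance from $K$. So the distance estimate for weak set flows shows that $\spt\MM^i\cap\KK=\emptyset$. Since $\spt\MM\subset\limsup\spt\MM^i$, we conclude that $\spt\MM\subset\partial\KK$.

For the reverse inclusion, note that $\KK\cap\{\chi^i=0\}$ is open and closed in $\KK$, and has no points at time $0$. It is thus a weak set flow from $\emptyset$. By Lemma \ref{lem:basic}(i) it is empty, so $\chi^i=1$ on $\KK$.

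Now let $(x,t)\in\KK\setminus\spt\MM$ with $t>0$. By Lemma \ref{lem:clear}, this point has a connected neighborhood $\mathcal U$ in $\bar\Omega\times\RR$ that misses $\spt\MM^i$ for all large $i$. Then $\chi^i=1$ on $\mathcal U$, so $\mathcal U\subset\limsup\EE^i$. By Lemma \ref{lem:basic}(ii), the last set is a weak set flow from $K$, and hence lies in $\KK$. Therefore $(x,t)\notin\partial\KK$.
\end{proof}

\end{document}
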